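# Satisficing paths and independent learning in every stochastic game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yongacoglu, Arslan and Yüksel asked whether, in every $N$-player stochastic game and for every $\epsilon\ge0$, an $\epsilon$-equilibrium can be reached from any profile without ever moving a player who is $\epsilon$-best-responding. We prove that it can, in at most $N$ steps, and that this bound is sharp. We then extend their learning theorem from symmetric games to all communicating stochastic games, and strengthen its conclusion to almost sure absorption. Finally, we give a single independent learning rule under which play converges almost surely to the set of exact stationary equilibria of every such game.

## 1. Introduction

### Setting

A *stochastic game* has players $i=1,\dots,N$, a set $S$ of $n$ states, finite action sets $A_i$, stage costs $c_i(s,a)$, a transition kernel $P(\cdot\mid s,a)$, and discount factors $\beta_i\in[0,1)$.

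A *policy* of player $i$ is a stationary policy $\pi_i\in X_i=\Delta(A_i)^S$. It is *soft* if all its probabilities are positive. Let $J_i(\pi,s)$ be the expected discounted cost from state $s$. The *regret* of player $i$ is
$$R_i(\pi)=\max_{s\in S}\Big[J_i(\pi,s)-\min_{\sigma\in X_i}J_i(\sigma,\pi_{-i},s)\Big].$$
Against $\pi_{-i}$, player $i$ faces a Markov decision process (MDP), so history-dependent deviations would give the same minimum.

A profile $\pi$ is an *$\epsilon$-equilibrium* if $R_i(\pi)\le\epsilon$ for all $i$. A sequence $\pi^0,\dots,\pi^L$ is an *$\epsilon$-satisficing path of length $L$* if
$$R_i(\pi^k)\le\epsilon\ \Longrightarrow\ \pi_i^{k+1}=\pi_i^k\qquad\text{for all } i \text{ and } k<L.$$

An *independent learner* observes only the states, her own actions and her own realized costs, and randomizes privately. A game is *communicating* if, for any states $s,s'$, some sequence of joint actions leads from $s$ to $s'$ with positive probability. These are Assumptions 1 and 4 of [1].

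### Previous results

**Paths.** Yongacoglu, Arslan and Yüksel [1] proved that $\epsilon$-satisficing paths to $\epsilon$-equilibrium exist in symmetric games and in two-player games. They posed the general case as an open problem [1, §7.1].

The case $\epsilon=0$ was settled for normal-form games by Yongacoglu, Arslan, Pavel and Yüksel [2]. Fu, Huang, Wang and Wang [3] extended it to stochastic games and to a class of continuous games with analytic payoffs. Both arguments rest on the fact that a player who fails to best-respond somewhere fails on a dense set. This is false for $\epsilon>0$, which is the case needed for learning from samples. To my knowledge, the case $\epsilon>0$ has remained open even for normal-form games.

**Learning.** The main theorem of [1] (Theorem 5.1) concerns communicating *symmetric* games in which all players use the same finite policy set. It gives independent learners whose policies form an $\epsilon$-equilibrium with probability at least $1-\psi$ in each sufficiently late phase, for any prescribed $\psi>0$.

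Other guarantees for Nash equilibrium need structure such as zero-sum payoffs [10], weak acyclicity [5] or generalized weak acyclicity [4]. Without such structure, Yorulmaz, Aydın and Başar [11] obtain the weaker notion of coarse correlated equilibrium, with quantitative bounds.

For one-state games, payoff-based rules reach approximate Nash equilibria [6, 7, 8]. Germano and Lugosi [7] obtain almost sure convergence to an exact equilibrium in *generic* one-state games.

### New results

**Theorem 1.** *In every stochastic game, for every $\epsilon\ge0$ and every profile $\pi^0$, there is an $\epsilon$-satisficing path of length at most $N$ from $\pi^0$ to an $\epsilon$-equilibrium. More precisely, if exactly $u\ge1$ players have $R_i(\pi^0)>\epsilon$, then length $N-u+1$ suffices. This is sharp for all $N$, $u$ and $\epsilon$.*

Algorithm A of Section 4 is the scheme of [1] with one substantive change: a player who revises her policy also redraws her tolerance from two nearby values. Write $\pi^k$ for the profile in phase $k$, and $T_k$ for the length of that phase.

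**Theorem 2.** *Let $\epsilon>0$, and let all players of a communicating stochastic game use Algorithm A.*

*(a) For every $\psi>0$ there is $\tilde T$ such that, if all $T_k\ge\tilde T$, then $\Pr(\pi^k\text{ is an }\epsilon\text{-equilibrium})\ge1-\psi$ for all large $k$.*

*(b) If $T_k/\log k\to\infty$, then almost surely $\pi^k$ is eventually constant and equal to an $\epsilon$-equilibrium.*

Part (a) is the conclusion of [1, Theorem 5.1], without symmetry and without a common policy set.

**Theorem 3.** *There is an independent learning rule, depending only on $S$ and the player's own $A_i$ and $\beta_i$, with the following property. Suppose all players of a communicating stochastic game use it, and let $\sigma^r$ be the profile from which the actions at stage $r$ are drawn. Then almost surely*
$$\max_i R_i(\sigma^r)\to0\qquad(r\to\infty).$$
*Hence the distance from $\sigma^r$ to the set of exact stationary equilibria tends to zero.*

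Theorem 3 concerns the policies actually played at every stage, and it needs no genericity assumption.

The proofs use the Schauder–Tychonoff fixed point theorem (Brouwer's theorem suffices for stochastic games), Bellman's equation and Azuma's inequality.

## 2. A general path theorem

In this section, $X_1,\dots,X_N$ are nonempty compact convex subsets of Hausdorff locally convex spaces, $X=\prod_iX_i$, and $f_1,\dots,f_N:X\to\mathbb R$ are continuous. We assume:

$(*)$ For every $i$ and $t>0$ there is a continuous map $b_i^t:X_{-i}\to X_i$ with $f_i(b_i^t(x_{-i}),x_{-i})\le t$ for all $x_{-i}$.

A *path* is a sequence $x^0,x^1,\dots$ in $X$ with $x_i^{k+1}=x_i^k$ whenever $f_i(x^k)\le0$.

**Theorem 4.** *Suppose exactly $u\ge1$ indices satisfy $f_i(x^0)>0$. Then some path of length at most $N-u+1$ leads from $x^0$ to a point where all $f_i\le0$.*

The idea is to construct the whole path at once, as a fixed point. After a player first exceeds a small positive threshold, she follows a plan that keeps her at or below the threshold. Whenever the plan is about to change, it puts her exactly on the threshold, so she is allowed to move.

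**Lemma 5.** *Let $L\ge1$, let $t_0,\dots,t_L>0$, and let $z^0\in X$. There are $z^1,\dots,z^L\in X$ such that, for every $i$:*

*(a) $z_i^{k+1}=z_i^k$ whenever $k<L$ and $f_i(z^k)\le t_k/2$;*

*(b) $f_i(z^k)>t_k$ for at most one $k\in\{0,\dots,L\}$.*

*Proof.* Write $\langle y\rangle=\min\{1,\max\{0,y\}\}$. The unknowns are profiles $z^1,\dots,z^L\in X$, plans $w^1,\dots,w^L\in X$, and numbers $\mu_i^k\in[0,1]$ for $1\le k<L$. Abbreviate
$$\lambda_i^k=\big\langle 2f_i(z^k)/t_k-1\big\rangle,\qquad g_i^k=f_i(w_i^k,z_{-i}^k).$$
Consider the following equations, for all $i$:
$$z_i^{k+1}=(1-\lambda_i^k)\,z_i^k+\lambda_i^k\,w_i^{k+1}\qquad(0\le k<L),\tag{1}$$
$$w_i^k=(1-\mu_i^k)\,w_i^{k+1}+\mu_i^k\,b_i^{t_k}(z_{-i}^k)\qquad(1\le k<L),\tag{2}$$
$$w_i^L=b_i^{t_L}(z_{-i}^L),\tag{3}$$
$$\mu_i^k=\big\langle\mu_i^k+g_i^k-t_k\big\rangle\qquad(1\le k<L).\tag{4}$$
The right-hand sides define a continuous self-map of the compact convex set $X^{2L}\times[0,1]^{N(L-1)}$. So a solution exists, and we fix one.

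If $f_i(z^k)\le t_k/2$, then $\lambda_i^k=0$, and (1) gives (a).

For (b), we first show that
$$g_i^k\le t_k\qquad(1\le k\le L).\tag{5}$$
For $k=L$ this follows from (3) and $(*)$. For $k<L$, suppose $g_i^k>t_k$. Then (4) forces $\mu_i^k=1$, so $w_i^k=b_i^{t_k}(z_{-i}^k)$ by (2). Now $(*)$ gives $g_i^k\le t_k$, a contradiction.

Say that $i$ is *on plan* at time $k\ge1$ if $z_i^k=w_i^k$. We have three facts.

1. *If $k<L$ and $f_i(z^k)\ge t_k$, then $i$ is on plan at time $k+1$.* Indeed, $\lambda_i^k=1$ in (1).

2. *If $i$ is on plan at time $k$, then $f_i(z^k)=g_i^k\le t_k$.* This is (5).

3. *If $i$ is on plan at time $k<L$, then $i$ is on plan at time $k+1$.* If $g_i^k=t_k$, this follows from facts 2 and 1. If $g_i^k<t_k$, then (4) forces $\mu_i^k=0$. Hence $z_i^k=w_i^k=w_i^{k+1}$ by (2), and (1) gives $z_i^{k+1}=w_i^{k+1}$.

Suppose $f_i(z^k)>t_k$. By facts 1 and 3, player $i$ is on plan at all later times. By fact 2, she never exceeds a threshold again. This proves (b). ∎

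*Proof of Theorem 4.* Put $L=N-u+1$ and $f=\max_if_i$. Suppose, for a contradiction, that $f>0$ at the endpoint of every path from $x^0$ of length at most $L$.

We choose thresholds $t_k$ and compact sets $K_k$ recursively. Let $K_0=\{x^0\}$, and let $t_0$ be half the smallest positive value among the $f_i(x^0)$. Given $K_k$ and $t_k>0$ with $k<L$, define
$$K_{k+1}=\big\{y\in X:\ \exists z\in K_k\ \ \forall i\ \ \big(y_i=z_i\ \text{ or }\ f_i(z)\ge t_k/2\big)\big\}.$$
This set contains $K_k$. It is compact, being the projection of a closed subset of $K_k\times X$. By induction, each of its points is the endpoint of a path of length $k+1$ from $x^0$. Therefore
$$t_{k+1}:=\tfrac12\min_{K_{k+1}}f>0.$$

Apply Lemma 5 with these thresholds and $z^0=x^0$. By (a), $z^k\in K_k$ for every $k$. So at each time $k=1,\dots,L$, some player has $f_i(z^k)>t_k$. At time $0$ there are $u$ such players.

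This gives at least $u+L=N+1$ pairs $(i,k)$ with $f_i(z^k)>t_k$. By (b) there are at most $N$, a contradiction. ∎

For continuous games, this removes both the analyticity assumption and the restriction to $\epsilon=0$ from the corresponding corollary in [3].

**Corollary 6.** *Let each player have a continuous cost $J_i:X\to\mathbb R$ that is quasiconvex in $x_i$. For every $\epsilon\ge0$, every profile is joined to an $\epsilon$-equilibrium by an $\epsilon$-satisficing path of length at most $N$.*

*Proof.* Take $f_i(x)=J_i(x)-\min_yJ_i(y,x_{-i})-\epsilon$, which is continuous by compactness. For $t>0$, the open sets $\{x_{-i}:f_i(y,x_{-i})<t\}$, $y\in X_i$, cover $X_{-i}$. Choose a finite subcover and a subordinate partition of unity $(\varphi_y)$. By quasiconvexity, $b_i^t=\sum_y\varphi_y\,y$ satisfies $(*)$. Apply Theorem 4. ∎

## 3. Proof of Theorem 1

We return to stochastic games. Costs need not be quasiconvex in a player's own policy, so we verify $(*)$ directly. Put
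$$\bar c=\max\{1,\max_{i,s,a}|c_i(s,a)|\},\qquad \beta=\max_i\beta_i,\qquad \Lambda=\frac{2\bar c}{(1-\beta)^2}.$$
For policies, write $\|\sigma-\sigma'\|=\max_s\|\sigma(\cdot\mid s)-\sigma'(\cdot\mid s)\|_1$.

Let $M_i(\pi_{-i})$ be the MDP faced by player $i$. We regard it as the vector of its expected stage costs $\tilde c(s,a_i)$ and transition probabilities $\tilde P(s'\mid s,a_i)$. The next estimate is the standard simulation lemma.

**Lemma 7.**

*(a) $|R_i(\pi)-R_i(\pi')|\le\Lambda\sum_j\|\pi_j-\pi'_j\|$.*

*(b) If every entry of an MDP $\hat M$ is within $v$ of the corresponding entry of $M_i(\pi_{-i})$, then the regret of $\pi_i$ in $\hat M$ is within $\Lambda nv$ of $R_i(\pi)$.*

*Proof.* Consider two Markov chains with cost vectors $c,c'$, transition matrices $P,P'$, and $\beta_i$-discounted values $J,J'$. Then
$$J-J'=(I-\beta_iP')^{-1}\big[(c-c')+\beta_i(P-P')J\big].$$
Suppose that $\|c\|_\infty\le\bar c$, that $\|c-c'\|_\infty\le\bar cd$, and that corresponding rows of $P,P'$ differ by at most $d$ in $\ell_1$. The identity gives $\|J-J'\|_\infty\le\bar cd/(1-\beta)^2=\Lambda d/2$.

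Apply this with $d=\sum_j\|\pi_j-\pi'_j\|$ for (a), and with $d=nv$ for (b). It bounds the change in the player's own value. It also bounds the change in the value of every fixed deviation, and hence in the optimal value. Adding the two bounds proves the lemma. ∎

**Existence of the path.** Let $f_i=R_i-\epsilon$, which is continuous by Lemma 7. Given $\pi_{-i}$, let $V$ be the optimal value function of $M_i(\pi_{-i})$, and set
$$G(s,a_i)=\tilde c(s,a_i)+\beta_i\sum_{s'}\tilde P(s'\mid s,a_i)V(s')-V(s).$$
By the proof of Lemma 7, $G$ is continuous in $\pi_{-i}$. By Bellman's equation, $\min_{a_i}G(s,a_i)=0$ for every $s$.

For $t>0$, define the policy $b=b_i^t(\pi_{-i})$ by
$$b(a_i\mid s)\ \propto\ \max\{0,\ (1-\beta_i)t-G(s,a_i)\}.$$
The normalizing sum is positive, so $b$ is continuous in $\pi_{-i}$. This policy uses only actions with $G<(1-\beta_i)t$. Telescoping gives
$$J_i(b,\pi_{-i},s)-V(s)=\mathbb E_s\sum_{r\ge0}\beta_i^r\,G(s_r,a_{i,r})\le t.$$
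Thus $(*)$ holds, and Theorem 4 gives the required path. If $u=0$, the path of length zero suffices.

**Sharpness.** Take one state, $\beta_i=0$, $A_i=\{0,1\}$, and $Q=4\epsilon+1$. Let
$$c_i=Q(1-a_i)\quad(i\le u),\qquad c_i=Q\,a_{i-1}(1-a_i)\quad(i>u).$$
If $x_i$ is the probability of action $1$, the regrets are $Q(1-x_i)$ and $Qx_{i-1}(1-x_i)$ respectively. Since $\epsilon/Q<1/4$, induction on $i$ shows that every $\epsilon$-equilibrium has $x_i>1/2$ for all $i$.

Start at $x=0$, where exactly $u$ players have regret above $\epsilon$. A player $i>u$ cannot move while $x_{i-1}=0$. By induction on $j$, every $\epsilon$-satisficing path therefore has $x^k_{u+j}=0$ for all $k\le j$. Taking $j=N-u$ shows that $N-u+1$ steps are necessary. ∎

## 4. Learning an $\epsilon$-equilibrium

Theorem 1 does not immediately give a learning algorithm. Rounding a path to a finite policy set may push its endpoint slightly outside the set of $\epsilon$-equilibria. A second tolerance absorbs this error.

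The use of long test phases and random search comes from [6, 5, 1]. The extra bit of state is reminiscent of the moods in Young's trial-and-error learning [9].

### Algorithm A

Fix any $\epsilon_0\in[0,\epsilon)$, and put $\delta=(\epsilon-\epsilon_0)/4$. Player $i$ has the following parameters.

- A finite set $\Pi_i$ of soft policies such that every policy in $X_i$ is within $\delta/(N\Lambda)$ of $\Pi_i$. Write $\Pi=\prod_i\Pi_i$.
- Two tolerances $\ell_i\in[\epsilon_0,\epsilon_0+\delta]$ and $h_i\in[\epsilon-\delta,\epsilon]$, neither lying in the finite set $R_i(\Pi)$. Drawing them uniformly from their intervals achieves this almost surely, with no knowledge of the game.

She holds a pair $(\pi_i,\tau_i)\in\Pi_i\times\{\ell_i,h_i\}$, initially arbitrary. In phase $k=0,1,\dots$ she does the following.

1. She plays $\pi_i$ for $T_k$ stages.
2. She forms the *empirical MDP* of this phase: the average cost and the next-state frequencies at each pair $(s,a_i)$, with fixed defaults at unvisited pairs. She computes the regret $\hat R_i$ of $\pi_i$ in this MDP.
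3. If $\hat R_i\le\tau_i$, she keeps her pair. Otherwise she redraws it, using private randomness.

The redraw distribution may depend on her history, so it can incorporate any update heuristic, as in [1]. We require only that it give every pair probability at least some fixed $q_i>0$.

When the tests are correct, a player with regret at most $\epsilon_0$ never moves. So the rule is $\epsilon_0$-satisficing, and $\epsilon_0$ may be arbitrarily close to $\epsilon$.

### Reaching a quiet configuration

A *configuration* is a list $(\pi_i,\tau_i)_{i\le N}$. Player $i$ is *restless* if $R_i(\pi)>\tau_i$. A configuration is *quiet* if nobody is restless; its profile is then an $\epsilon$-equilibrium. A *move* changes the pairs of some, possibly none, of the restless players. Put $H=(N+1)(N+2)/2$.

**Lemma 8.** *From every configuration, a quiet one can be reached in at most $H$ moves.*

*Proof.* Let $D=\{i:\tau_i=\ell_i\}$. Freezing the policies outside $D$ gives a stochastic game among the players in $D$, in which their regrets are unchanged. Theorem 1 gives an $(\epsilon_0+2\delta)$-satisficing path in that game, of length at most $|D|$, from the current profile to an $(\epsilon_0+2\delta)$-equilibrium. If $D=\varnothing$, take the path of length zero.

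Round the path using fixed nearest-point maps $X_i\to\Pi_i$, and leave the tolerances unchanged. The initial profile is unaffected. By Lemma 7(a), each regret changes by at most $\delta$.

If the rounded policy of $i$ changes at some step, so does the unrounded one. Then $i\in D$, and her regret at the rounded profile before that step exceeds $\epsilon_0+\delta\ge\ell_i$. So the rounded path is a sequence of moves. At its endpoint,
$$R_i\le\epsilon_0+3\delta=\epsilon-\delta\le h_i\qquad\text{for all }i\in D.$$

There are now two cases.

- If nobody outside $D$ is restless, let all restless players keep their policies and switch to $h_i$. The result is quiet.
- Otherwise, let one restless player $j\notin D$ keep her policy and switch to $\ell_j$. Repeat the argument with $D\cup\{j\}$.

The total number of moves is at most $\sum_{d=0}^N(d+1)=H$. ∎

Call a phase *correct* if the players who redraw are exactly the restless ones. Let $y_k$ be the probability that the configuration at the start of phase $k$ is not quiet, and put
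$$p=\Big(\tfrac12\prod_iq_i\Big)^H.$$
The next lemma follows the argument of [1, Appendix A]. It does not depend on how the estimates $\hat R_i$ are produced.

**Lemma 9.** *Suppose that each phase $k\ge k_0$ is incorrect with conditional probability at most $\alpha_k\le1/2$, given the past. Then*
$$y_{k+H}\le(1-p)\,y_k+\sum_{j=k}^{k+H-1}\alpha_j\qquad(k\ge k_0).\tag{6}$$
*In particular, if $k_0=0$ and all $\alpha_k\le\alpha$, then*
$$y_k\le(1-p)^{\lfloor k/H\rfloor}+H\alpha/p.\tag{7}$$

*Proof.* In each phase, any specified move occurs with conditional probability at least $\frac12\prod_iq_i$. Pad the sequence from Lemma 8 to length $H$ by staying at its endpoint. Then, from any configuration, the process is quiet $H$ phases later with probability at least $p$.

A quiet configuration can be left only in an incorrect phase. These two observations give (6), and iterating (6) gives (7). ∎

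### Estimation

**Lemma 10.** *Each communicating game has constants $C,\gamma>0$ with the following property. Suppose a profile $\pi$ with all action probabilities at least $\zeta>0$ is played for $T$ stages from any state, and let $0<v\le1$. Then, except with probability at most*
$$C\exp(-\gamma v^2\zeta^{2Nn}T),$$
*every entry of every player's empirical MDP is within $v$ of the corresponding entry of $M_i(\pi_{-i})$.*

*Proof.* We may assume $T\ge n$, by enlarging $C$. Let $\kappa$ be the smallest positive transition probability, and put $\rho=(\kappa\zeta^N)^n$. Fix a player $i$ and a pair $(s,a_i)$.

From any state, $s$ can be reached in at most $n-1$ transitions. So each block of $n$ stages visits $(s,a_i)$ with conditional probability at least $\rho$. There are $\lfloor T/n\rfloor\ge T/(2n)$ disjoint blocks. By Azuma's inequality, the number $\nu$ of visits satisfies
$$\Pr\big(\nu<\rho T/(4n)\big)\le\exp\big(-\rho^2T/(16n)\big).$$

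Let $Y_r$ be either player $i$'s cost at stage $r$, or the indicator that $s_{r+1}$ equals a given state. Let $\bar Y$ be the corresponding entry of $M_i(\pi_{-i})$ at $(s,a_i)$. Then
$$Z=\sum_{r<T}\mathbf 1\{s_r=s,\ a_{i,r}=a_i\}\,(Y_r-\bar Y)$$
is a sum of martingale differences bounded by $2\bar c$. Hence
$$\Pr\big(|Z|>v\rho T/(4n)\big)\le2\exp\big(-v^2\rho^2T/(128n^2\bar c^2)\big).$$
The error in the empirical entry is $|Z|/\nu$. A union bound over players and entries finishes the proof. ∎

### Proof of Theorem 2

Let
$$\eta=\min_i\ \operatorname{dist}\big(\{\ell_i,h_i\},\,R_i(\Pi)\big)>0.\tag{8}$$
A phase is correct whenever all regret estimates have error less than $\eta$. The set $\Pi$ is finite and its policies are soft. So Lemmas 7(b) and 10 allow us to take $\alpha_k=Ce^{-\gamma'T_k}$, for some $\gamma'>0$ independent of $k$.

For (a), choose $\tilde T$ with $Ce^{-\gamma'\tilde T}\le\min\{1/2,\ p\psi/(2H)\}$ and apply (7).

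For (b), the hypothesis gives $\sum_k\alpha_k<\infty$. Choose $k_0$ such that $\alpha_k\le1/2$ for $k\ge k_0$. Summing (6) gives, for every $K$,
$$\sum_{k=k_0}^Ky_k\le H+(1-p)\sum_{k=k_0}^Ky_k+H\sum_k\alpha_k.$$
Thus $\sum_ky_k<\infty$. By the Borel–Cantelli lemma, almost surely every sufficiently late phase is correct and starts in a quiet configuration. From then on the configuration never changes, and its profile is an $\epsilon$-equilibrium. ∎

## 5. Convergence to exact equilibria

We now let $\epsilon$ decrease over time, as in the annealing of [7]. Simply restarting Algorithm A would not prove Theorem 3, because each new search may pass through profiles with large regret.

To avoid this, the players test candidate policies *without playing them*. For any profiles $\bar\pi$ and $\pi$, every entry of
$$M_i\big((1-\theta)\bar\pi_{-i}+\theta\pi_{-i}\big)\tag{9}$$
is a polynomial in $\theta$ of degree at most $N-1$, since it is affine in each opponent's policy. Its value at $\theta=1$ can therefore be recovered from observations at small values of $\theta$.

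### Algorithm B

Player $i$ holds an *incumbent* policy $\bar\pi_i$, initially uniform. In epoch $m=1,2,\dots$ she runs $2^m$ phases of Algorithm A on a *candidate* policy $\pi_i$, with these parameters:

- $\epsilon_0=0$ and $\epsilon=1/m$, so $\delta=1/(4m)$.
- Her policy set $\Pi_i^m$ consists of all policies whose probabilities are positive integer multiples of $1/(m^2|A_i|)$.
- At the start of the epoch, she draws $\ell_i$ and $h_i$ uniformly from their intervals.
- Her initial pair and all her redraws are uniform on $\Pi_i^m\times\{\ell_i,h_i\}$.

Steps 1 and 2 of each phase are replaced by the following.

1. The phase has $m$ blocks of $2^{m^2}$ stages each. In block $j=1,\dots,m$, she plays $(1-\theta_j)\bar\pi_i+\theta_j\pi_i$, where $\theta_j=j/m^2$. She forms the empirical MDP $\hat M_{i,j}$ of that block.
2. She computes the Lagrange extrapolation
$$\sum_{j=1}^m\omega_j\hat M_{i,j},\qquad\omega_j=\prod_{l\ne j}\frac{1-\theta_l}{\theta_j-\theta_l},$$
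and takes its Euclidean projection onto the closed convex set of all MDPs on $(S,A_i)$. She lets $\hat R_i$ be the regret of $\pi_i$ in the resulting MDP.

At the end of the epoch, her candidate becomes her incumbent. The rule uses only $S$, $A_i$, $\beta_i$ and her own observations.

### Proof of Theorem 3

Condition on the history before epoch $m$. Below, all constants and the meaning of "large $m$" depend only on the game.

**The policy sets.** Let $x\in\Delta(A_i)$ and $B=m^2|A_i|$. Give each action $a$ the integer weight $1+\lfloor(B-|A_i|)x_a\rfloor$, and then increase weights arbitrarily until they sum to $B$. Dividing by $B$ gives a distribution $x'$ with $x'_a\ge(1-m^{-2})x_a$. Hence $\|x-x'\|_1\le2/m^2$.

So $\Pi_i^m$ is fine enough for Lemmas 8 and 9 once $m\ge8N\Lambda$. Also $|\Pi_i^m|\le B^{n|A_i|}$ and $q_i=1/(2|\Pi_i^m|)$. Thus both $|\Pi^m|$ and $1/p$ are bounded by polynomials in $m$.

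**The tolerances.** There are $2N$ tolerances, each uniform on an interval of length $1/(4m)$. A union bound shows that the gap (8) satisfies
$$\Pr(\eta\le2^{-m})\le16Nm\,|\Pi^m|\,2^{-m}.$$
Condition further on tolerances with $\eta>2^{-m}$.

**The tests.** All policies played in epoch $m$ have action probabilities at least $\zeta=1/(m^2\max_i|A_i|)$. Apply Lemma 10 to each block of a phase, with $v=m^{-3m}$. Given the past, all empirical entries of the phase have error at most $v$, except with probability
$$mC\exp\big(-\gamma\,m^{-6m}\,\zeta^{2Nn}\,2^{m^2}\big).$$
This is at most $2^{-m}$ for large $m$.

For $m\ge N$, Lagrange extrapolation is exact for the polynomials (9). Moreover $|\omega_j|\le m^{2(m-1)}$. So, outside the exceptional event, each extrapolated entry differs from the corresponding entry of $M_i(\pi_{-i})$ by at most
$$m\cdot m^{2(m-1)}\cdot m^{-3m}\le m^{-m}.$$
The projection does not increase the Euclidean distance to $M_i(\pi_{-i})$. By Lemma 7(b), $|\hat R_i-R_i(\pi)|=O(m^{-m})$, which is less than $2^{-m}$ for large $m$.

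Hence, for large $m$, each phase is incorrect with conditional probability at most $2^{-m}$.

**Conclusion.** By (7), for large $m$, the final candidate profile of epoch $m$ fails to be a $(1/m)$-equilibrium with probability at most
$$16Nm\,|\Pi^m|\,2^{-m}+(1-p)^{\lfloor2^m/H\rfloor}+H2^{-m}/p.$$
This is summable in $m$, because $|\Pi^m|$ and $1/p$ grow polynomially. By the Borel–Cantelli lemma, almost surely the incumbent profile of epoch $m+1$ is a $(1/m)$-equilibrium for all large $m$.

Every policy played in epoch $m+1$ is within $2/(m+1)$ of the player's incumbent. By Lemma 7(a), at every stage $r$ of such an epoch,
$$\max_iR_i(\sigma^r)\le\frac{1+2N\Lambda}{m}.$$
So the regrets tend to zero almost surely. By continuity, every limit point of $(\sigma^r)$ is an exact equilibrium. By compactness, the distance to the equilibrium set tends to zero. ∎

## 6. Scope

Theorem 1 answers the question of [1, §7.1] in full. The learning theorems have three limitations.

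- As in [1], the players' phases are synchronized, and no efficiency is claimed.
- Theorem 2 uses two tolerances per player. I do not claim that the single-tolerance algorithm of [1] converges in every game.
- Theorem 3 gives convergence to the equilibrium set. It does not assert convergence to a single equilibrium, which [7] obtains for generic one-state games.
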